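\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cores}{Cores}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CHA}{\CH_{0,\A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Cbar}{\overline{C}}
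\newcommand{\Xbar}{\overline{X}}
\newcommand{\etabar}{\overline{\eta}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conjEone}{Conjecture $(E_1)$}
\newtheorem*{conjE}{Conjecture $(E)$}

\title[Zero-cycles on fibrations over a curve]{Zero-cycles on fibrations over a curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wittenberg established the local-global conjectures on zero-cycles for a large class of varieties fibred over a curve of arbitrary genus over a number field. We give a short direct proof of his theorems, without the abelianness hypothesis on the singular fibres. It uses no reduction to the projective line, no formal lemma, no selection of auxiliary prime elements, and no duality theorem for the groups $\Pic_+$ and $\Br_+$.
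\end{abstract}

\maketitle

\section*{Introduction}

Consider a smooth proper variety $X$ over a number field $k$ and, for each place $v$, a zero-cycle $z_v$ on $X_v=X\otimes_kk_v$. If the family $(z_v)$ comes from $X$, it is orthogonal to $\Br(X)$ for the Brauer--Manin pairing. Conjectures of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, Kato and Saito \cite{KS86} and Colliot-Th\'el\`ene \cite{CT95} predict that there is essentially no other constraint. The precise form, Conjecture~$(E)$, is recalled in \S\ref{sec:prelim}. Its best known consequence is the following.

\begin{conjEone}
If some family $(z_v)$ of zero-cycles of degree $1$ is orthogonal to $\Br(X)$, then $X$ carries a zero-cycle of degree $1$.
\end{conjEone}

For curves, these statements go back to Cassels \cite{Ca} in genus $1$ and to Saito \cite{Sa1,Sa2} in general (see also \cite{CT99}), under a hypothesis on the Tate--Shafarevich group. Salberger \cite{Sal} treated conic bundles over $\PP^1_k$. His method was extended in \cite{CTSD,CTSSD} to fibrations over $\PP^1_k$ whose smooth fibres satisfy a local-global principle and whose singular fibres satisfy an abelianness condition. Over curves of positive genus, conic bundles and certain Severi--Brauer fibrations were handled by Colliot-Th\'el\`ene \cite{CT00}, Frossard \cite{Fr} and van Hamel \cite{vH}.

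Wittenberg \cite{W} unified these results. Given $f:X\to C$, he takes the Weil restriction of $f$ along a suitable cover $C\to\PP^1_k$ and applies \cite{CTSSD}, which rests on Harari's formal lemma and on Dirichlet's theorem. To carry the Brauer--Manin condition through this construction when $k$ has real places, he defines hypercohomology groups $\Pic_+(C)$ and $\Br_+(C)$ and proves an arithmetic duality theorem for them.

Harpaz and Wittenberg \cite{HW} later found a proof that works directly on $C$ and removes the abelianness condition. It is the closest predecessor of the present one. It imports the duality theorem of \cite[\S5]{W}, for which hypercohomology is described in \cite[\S2]{HW} as seemingly unavoidable in positive genus. It also requires a formal lemma for zero-cycles above a fixed divisor class, and it replaces Dirichlet's theorem with strong approximation on affine space minus a subset of codimension~$2$.

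We show that the theorems of \cite{W} need none of these tools. Let $M\subset C$ be a finite set outside which $f$ is smooth. One is given a divisor $y$ on $C$ and local cycles with $f_*z_v=y+\dv(g_v)$, and one looks for a global cycle above the class of $y$. The main observation is that moving $z_v$ \emph{within its rational equivalence class} multiplies the values $g_v|_M$ by arbitrary norms from the fibres above $M$, weighted by the multiplicities of their components. The proof then has two steps.
\begin{enumerate}
\item By class field theory, the Brauer--Manin condition allows us to arrange the exact equality $g_v|_M=1$ at every place. The real places only require counting points on the connected components of $C(\mathbf R)$.
\item We then make the cycles effective, and apply ordinary strong approximation to the affine space of functions $g$ with bounded poles and $g|_M=1$. At a place where $g$ is integral, its zeros stay away from $M$, so the fibres above them have local points.
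\end{enumerate}
The values along $M$ are thus fixed before the degree of the effective cycles is chosen. Whatever bad places the first step creates are absorbed by raising this degree, which is why no control on prime factors is needed. In return we obtain no bound on the degree. Nor do we address the further results of \cite{HW}, which allow a Brauer--Manin obstruction in the fibres.

Several ideas are borrowed. Strong approximation for functions with prescribed values on $M$, away from a completely split place, comes from \cite{Sal,CT00,HW}; compare also Moret-Bailly \cite{MB}. Values along $M$ modulo norms appear in the description of $\Pic_+(C)$ in \cite[\S2]{HW}. Making cycles effective on an auxiliary curve is taken from \cite{CT00}, and changing them by norms at real places from \cite{vH,W}. Sections \ref{sec:chow} and~\ref{sec:red} follow the plan of \cite[\S\S2--3]{W}, with shorter proofs.

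The theorems and the results we quote are stated in \S\ref{sec:prelim}. In \S\ref{sec:chow} we compare the Chow groups of $X$ and $C$, and in \S\ref{sec:red} we reduce to cycles above a fixed divisor class. The two steps above are carried out in \S\ref{sec:main}, except for a statement on residues, proved in \S\ref{sec:real}. No result of \cite{W}, \cite{HW} or \cite{CTSSD} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conjectures}

For an abelian group $G$, put $G/n=G/nG$ and $\widehat G=\varprojlim G/n$. Let $k$ be a number field, $\Omega$ its set of places, $\sO_S$ its ring of $S$-integers, and $\sO_v$, $\F_v$ the valuation ring and residue field of $k_v$ for finite $v$.

Let $X$ be a smooth proper variety over $k$. We write $Z_0(X)$, $\CH_0(X)$ and $A_0(X)$ for the group of zero-cycles, the Chow group, and its subgroup of degree $0$. Let $\CH'_0(X_v)$ be $\CH_0(X_v)$ if $v$ is finite, and its quotient by the norms from $\kbar_v$ if $v$ is infinite; this quotient is killed by~$2$. Put $\CHA(X)=\prod_{v\in\Omega}\CH'_0(X_v)$. For a curve $C$ we write $\Pic_\A(C)$ instead. Evaluation and corestriction define pairings $\langle-,-\rangle$ between Brauer classes and zero-cycles. The Brauer--Manin pairing $\sum_v\inv_v\langle A,z_v\rangle$ is defined on $\Br(X)\times\CHA(X)$. It extends to the completion of $\CHA(X)$ because $\Br(X)$ is torsion.

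\begin{conjE}
The complex $\widehat{\CH_0(X)}\to\widehat{\CHA(X)}\to\Hom(\Br(X),\Q/\Z)$ is exact.
\end{conjE}

\subsection{Main statements}

Throughout the paper, $X$ is a smooth proper irreducible variety over $k$, $C$ is a smooth geometrically irreducible curve over $k$, and $f:X\to C$ is a morphism with geometrically irreducible generic fibre. Thus $C$ is proper, $f$ is flat and surjective, and the smooth fibres are geometrically irreducible. We put $\Br_{\mathrm{vert}}(X/C)=\Br(X)\cap f^*\Br(k(C))$. Consider the following conditions, in which $c$ ranges over the closed points of $C$.
\begin{enumerate}
\item[(a)] Every fibre $X_c$ has an irreducible component of multiplicity $1$.
\item[(b)] Every smooth fibre $X_c$ with $X_c(\A_{k(c)})\neq\varnothing$ has a zero-cycle of degree $1$ over $k(c)$.
\item[(b$'$)] For every smooth fibre $X_c$, every $n>0$ and every finite set $S$ of places of $k(c)$, the image of $X_c(\A_{k(c)})$ in $\prod_{w\in S}\CH_0(X_c\otimes_{k(c)}k(c)_w)/n$ lies in the image of $\CH_0(X_c)$.
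\item[(c)] The geometric generic fibre satisfies $H^1(X_{\etabar},\Q/\Z)=0$ and $A_0(X_{\etabar}\otimes K)=0$, where $K$ is an algebraic closure of its function field.
\item[(d)] The Tate--Shafarevich group of the Jacobian of $C$ has no nonzero element divisible by every positive integer.
\end{enumerate}

\begin{thm}\label{th:E1}
Under \textup{(a)}, \textup{(b)} and \textup{(d)}, Conjecture $(E_1)$ holds for $X$.
\end{thm}

\begin{thm}\label{th:E}
Under \textup{(a)}, \textup{(b$'$)}, \textup{(c)} and \textup{(d)}, Conjecture $(E)$ holds for $X$.
\end{thm}

Write $\CH_0(X/C)$ and $\CHA(X/C)$ for the kernels of $f_*$ on $\CH_0(X)$ and $\CHA(X)$.

\begin{thm}\label{th:rel}
Under \textup{(a)}, \textup{(b$'$)} and \textup{(c)}, the following complex is exact:
\[
\CH_0(X/C)\longrightarrow\CHA(X/C)\longrightarrow\Hom(\Br(X)/f^*\Br(C),\Q/\Z).
\]
\end{thm}

\begin{rmk}
These are Th\'eor\`emes 1.3, 1.4 and 1.6 of \cite{W}, except that there the component in (a) must also be split by an abelian extension of $k(c)$. That abelianness can be dispensed with was discovered in \cite{HW}.
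\end{rmk}

\subsection{Two lemmas on abelian groups}

\begin{lem}\label{lem:hat}
For any abelian group $G$ and any $n>0$, the map $G\to\widehat G/n$ is onto.
\end{lem}

\begin{proof}
An element of $\widehat G$ is a convergent series $\sum_{i\geq1}i!\,a_i$ with $a_i\in G$, and its tail $\sum_{i\geq n}i!\,a_i$ equals $n\sum_{i\geq n}(i!/n)a_i$.
\end{proof}

\begin{lem}\label{lem:pic}
Let $Z$ be a smooth proper geometrically irreducible curve over $k_v$, with Jacobian $J_Z$.
\begin{enumerate}
\item[(i)] For every $n>0$, the group $n\Pic^0(Z)$ is an open subgroup of $J_Z(k_v)$.
\item[(ii)] If $v$ lies above a prime $p$, then $\Pic(Z)\simeq\Z\times\Z_p^r\times(\text{a finite group})$ for some $r$.
\end{enumerate}
In particular, $\Pic_\A(C)\to\widehat{\Pic_\A(C)}$ is injective, with torsion-free cokernel.
\end{lem}

\begin{proof}
The group $\Pic^0(Z)$ embeds in $J_Z(k_v)$. The quotient embeds in the kernel of $\Br(k_v)\to\Br(Z)$, so it is killed by the degree $\delta$ of any closed point. Hence $n\Pic^0(Z)$ contains $n\delta J_Z(k_v)$, which is open since multiplication by $n\delta$ is \'etale. Assertion (ii) follows, because $J_Z(k_v)$ has an open subgroup of finite index isomorphic to $\Z_p^r$ \cite[I, Lemma~3.3]{Mi}. Finally, completion commutes with products and $\widehat\Z/\Z$ is torsion-free.
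\end{proof}

\subsection{Results taken from the literature}

We freely use class field theory, strong approximation for vector spaces, the Lang--Weil estimates, and the fact that a zero-cycle on a smooth variety can be moved into any dense open subset \cite[p.~599]{CT05}. By Chow's lemma and resolution of singularities, we fix a birational morphism $X'\to X$ with $X'$ smooth and projective. We also quote three theorems, all of which are inputs of \cite{W} as well.

\begin{thm}[Saito \cite{Sa1,Sa2}, Colliot-Th\'el\`ene {\cite[\S3]{CT99}}]\label{th:curve}
Under \textup{(d)}, the curve $C$ satisfies $(E)$.
\end{thm}

The argument of \cite[Proposition~3.3]{CT99} is written for elements of $\Pic_\A(C)$. The passage to the completion, pointed out in \cite{W}, is as follows. If an element is orthogonal to $\Br(k)$, its components at the finite places have a common degree in $\widehat\Z$. Subtracting a $\widehat\Z$-multiple of a closed point makes this degree an integer. The element then lies in $\Pic_\A(C)$, by Lemma~\ref{lem:pic}\,(ii).

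\begin{thm}[Tate; see {\cite[I, Corollary~6.24]{Mi}}]\label{th:tate}
For any abelian variety $J$ over $k$, the map $H^2(k,J)\to\bigoplus_{v\text{ real}}H^2(k_v,J)$ is injective.
\end{thm}

\begin{thm}[Saito--Sato {\cite[Corollary~0.10]{SS}}, Kato--Saito {\cite[Theorem~1]{KS83}}]\label{th:SS}
Let $\sV$ be a smooth projective $\sO_v$-scheme with geometrically irreducible fibres, and let $n$ be invertible in $\sO_v$. Specialisation and the reciprocity map give isomorphisms, covariant in $\sV$,
\[
\CH_0(\sV_{k_v})/n\simeq\CH_0(\sV_{\F_v})/n\simeq\Hom(H^1(\sV_{\F_v},\Z/n),\Z/n).
\]
\end{thm}

The last theorem is not needed for Theorem~\ref{th:E1}.

\section{The Chow group of zero-cycles of a fibration over a curve}\label{sec:chow}

\begin{prop}\label{prop:inj}
Under \textup{(a)} and \textup{(c)}, there are a finite set $S\subset\Omega$ and an integer $n>0$ such that the map
\[
\CHA(X)\longrightarrow\Pic_\A(C)\times\prod_{v\in S}\CH'_0(X_v)/n
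\]
is injective.
\end{prop}

We first invert $f_*$ up to an integer, by a decomposition of the diagonal as in \cite{BS}.

\begin{lem}\label{lem:s}
There are an integer $e>0$ and a correspondence $s$ from $C$ to $X$ such that $f_*s=e$ on $\Pic(C_F)$ for every extension $F/k$. Under \textup{(c)}, one can also require that $sf_*=e$ on $\CH_0(X_F)$ for every $F/k$.
\end{lem}

\begin{proof}
Choose a smooth proper irreducible curve $Z$ and a morphism $\iota:Z\to X$ such that $\varphi=f\iota$ is finite, say of degree $d$. Then $s_0=\iota_*\varphi^*$ satisfies $f_*s_0=d$.

Assume (c), and let $\Gamma\in\CH_{\dim X}(X\times X)$ be the correspondence $d\cdot\mathrm{id}-s_0f_*$. View the generic point of $X$ as a $k(X)$-point $\xi$. The restriction of $\Gamma$ to $\Spec(k(X))\times X$ is $d\xi-s_0f_*\xi$. This is a cycle of degree $0$ on the fibre above $f(\xi)$, namely $X_\eta\otimes_{k(C)}k(X)$. By (c) its class vanishes over the algebraic closure $K$ of $k(X)$, so it is killed by some $d'>0$. By localisation, $d'\Gamma$ is equivalent to a cycle supported on $X_1\times X$, for a closed subset $X_1\neq X$. Zero-cycles can be moved off $X_1$, so $d'\Gamma$ acts as zero on every $\CH_0(X_F)$. Take $s=d's_0$ and $e=dd'$.
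\end{proof}

Since $s$ commutes with base change and norms, it acts on the adelic groups and on all the completions, where the same identities hold.

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Put $\Xbar=X\otimes_k\kbar$ and $\Cbar=C\otimes_k\kbar$. We claim that the map $f^*:H^1(\Cbar,\Z/n)\to H^1(\Xbar,\Z/n)$ is bijective for all $n$. These groups embed in the $H^1$ of $\kbar(C)$ and of the generic fibre of $\Xbar\to\Cbar$, respectively. The latter two groups coincide by the Hochschild--Serre sequence, as $X_{\etabar}$ is connected and $H^1(X_{\etabar},\Z/n)=0$. Now let $\alpha\in H^1(\kbar(C),\Z/n)$ be such that $f^*\alpha$ extends to $\Xbar$. The residue of $\alpha$ at a point equals that of $f^*\alpha$ along a component of multiplicity $1$ of the fibre, so it vanishes. This proves the claim.

The groups $H^1$ and $\CH_0$ are birational invariants of smooth proper varieties (for $\CH_0$, see \cite[Example~16.1.11]{Fu}), so we may now replace $X$ with $X'$. Choose a finite set $S$, containing the infinite places and those dividing $e$, such that $f$ extends to a morphism of smooth projective $\sO_S$-schemes. Let $v\notin S$ and $r\geq1$. By smooth and proper base change, $f$ induces a bijection on $H^1(-,\Z/e^r)$ of the geometric fibres at $v$. By the Hochschild--Serre sequence, the same holds for the fibres over $\F_v$. Theorem~\ref{th:SS} then gives
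\begin{equation}\label{eq:modn}
f_*:\CH_0(X_v)/e^r\xrightarrow{\ \sim\ }\Pic(C_v)/e^r\qquad(v\notin S,\ r\geq1).
\end{equation}

Let $v$ be any finite place and let $z\in\CH_0(X_v)$ satisfy $f_*z=0$. Suppose that $z=nz'$ with $e\mid n$. Then $z=(n/e)\,sf_*z'$ and $nf_*z'=0$. Hence $z=0$ provided that $n/e$ kills the $n$-torsion of $\Pic(C_v)$. By Lemma~\ref{lem:pic}, the torsion subgroup of $\Pic(C_v)$ is finite, say of order $t_v$. For $v\notin S$, we take $n=e^r$ with $r$ large and conclude from \eqref{eq:modn} that $f_*$ is injective. For the places of $S$, we take $n=2e\prod t_v$, the product being over the finite places of $S$.
\end{proof}

\section{Reduction to zero-cycles above a fixed divisor class}\label{sec:red}

As in \cite[\S3]{W}, we isolate a property that depends on a finite set $S\subset\Omega$.
\begin{enumerate}
\item[$(P_S)$] Let $y\in\Pic(C)$, and let $z_\A\in\CHA(X)$ be orthogonal to $\Br_{\mathrm{vert}}(X/C)$, with $f_*z_\A=y$ in $\Pic_\A(C)$. For every $n>0$ there is $z\in\CH_0(X)$ such that $f_*z=y$ and such that $z$ and $z_\A$ agree in $\CH'_0(X_v)/n$ for all $v\in S$.
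\end{enumerate}

\begin{prop}\label{prop:red}
\begin{enumerate}
\item[(i)] If \textup{(d)} and $(P_\varnothing)$ hold, then $X$ satisfies $(E_1)$.
\item[(ii)] If \textup{(a)}, \textup{(c)} and all the $(P_S)$ hold, then every pair $(y,z_\A)$ as in $(P_S)$ is the image of an element of $\CH_0(X)$. In particular, the complex of Theorem~\ref{th:rel} is exact.
\item[(iii)] If \textup{(d)} and the hypotheses of \textup{(ii)} hold, then $X$ satisfies $(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (ii), apply $(P_S)$ with the $S$ and $n$ of Proposition~\ref{prop:inj}. The last assertion of (ii) is the case $y=0$.

Assume (d). Let $\delta$ be the degree of a closed point of $X$, and let $\hat z\in\widehat{\CHA(X)}$ be orthogonal to $\Br(X)$. By Theorem~\ref{th:curve} and Lemma~\ref{lem:hat}, there are $y\in\Pic(C)$ and $\hat y\in\widehat{\Pic(C)}$ with
\begin{equation}\label{eq:y}
f_*\hat z=y+\delta e\,\hat y\qquad\text{in }\widehat{\Pic_\A(C)}.
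\end{equation}
The element $\hat z'=\hat z-\delta s\hat y$ is orthogonal to $\Br(X)$ and satisfies $f_*\hat z'=y$. If $\hat z'$ is the image of some $z_\A\in\CHA(X)$, then $(y,z_\A)$ is a pair as in $(P_S)$, by the injectivity in Lemma~\ref{lem:pic}.

In case (i), take for $\hat z$ the image of the given family of degree $1$. By \eqref{eq:y} and the torsion-freeness in Lemma~\ref{lem:pic}, the image of $\hat y$ lies in $\Pic_\A(C)$. So $\hat z'$ comes from $\CHA(X)$, and $(P_\varnothing)$ gives a zero-cycle on $X$ of degree $\deg y$. By \eqref{eq:y} we have $\deg y\equiv1\pmod\delta$, so $X$ has a zero-cycle of degree $1$.

In case (iii), write $\hat z'=z_1+e\hat z_2$ with $z_1\in\CHA(X)$, using Lemma~\ref{lem:hat}. As $ef_*\hat z_2=y-f_*z_1$, the element $u=f_*\hat z_2$ lies in $\Pic_\A(C)$, again by torsion-freeness. Thus $\hat z'=z_1+su$ comes from $\CHA(X)$. By (ii) it comes from $\CH_0(X)$, and therefore $\hat z$ comes from $\widehat{\CH_0(X)}$.
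\end{proof}

\section{Proof of Theorems \ref{th:E1}, \ref{th:E} and \ref{th:rel}}\label{sec:main}

By Proposition~\ref{prop:red}, the three theorems follow from the next one.

\begin{thm}\label{th:P}
Conditions \textup{(a)} and \textup{(b)} imply $(P_\varnothing)$. Conditions \textup{(a)} and \textup{(b$'$)} imply $(P_S)$ for every finite $S\subset\Omega$.
\end{thm}

Assume (a) from now on. Fix a nonempty finite set $M$ of closed points such that $f$ is smooth above $C^0=C\setminus M$, and put $X^0=f^{-1}(C^0)$. For each $m\in M$, use (a) to choose a closed point $p_m\in X_m$ at which $f$ is smooth. Put
\[
E=\prod_{m\in M}k(m),\qquad L=\prod_{m\in M}k(p_m),\qquad E_v=E\otimes_kk_v=\prod_{w\in M_v}k_v(w).
\]
The closed points $w$ of $M_v=M\otimes_kk_v$ are the places above $v$ of the fields $k(m)$. A function $g\in k_v(C)^*$ that is invertible along $M_v$ has a value $g|_M\in E_v^*$.

We shall use the following standard formulas twice. Let $Z$ be a smooth proper irreducible curve over $k_v$, and let $\iota:Z\to X_v$ be a morphism such that $\varphi=f\iota$ is finite, with ramification indices $e_q$. If $h\in k_v(Z)^*$ is invertible along $\varphi^{-1}(M_v)$, its norm $Nh\in k_v(C)^*$ satisfies
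\begin{equation}\label{eq:norm}
\dv(Nh)=f_*\iota_*\dv(h),\qquad (Nh)(w)=\prod_{\varphi(q)=w}N_{k_v(q)/k_v(w)}(h(q))^{e_q}\quad(w\in M_v).
\end{equation}

\subsection{Effectivity and lifting lemmas}

Effective divisors of degree $d$ on $C_v$ are the points of $(\Sym^dC)(k_v)$, which we endow with the $v$-adic topology.

\begin{lem}\label{lem:eff}
Let $v\in\Omega$, $z\in Z_0(X^0_v)$ and $n>0$, and let $P$ be a closed point of $X^0$. For every large enough $r$, there is $h_v\in k_v(C)^*$ with $h_v|_M=1$ such that:
\begin{enumerate}
\item[(i)] the divisor $D_v=f_*(z+rP)+\dv(h_v)$ is effective;
\item[(ii)] every effective divisor close enough to $D_v$ is reduced, and equals $f_*z'$ for an effective cycle $z'$ with $z'=z+rP$ in $\CH_0(X_v)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
As $X$ is smooth, every closed point of $X_v$ lifts to a point of $X'_v$ with the same residue field (Nishimura's lemma). By Bertini's theorem \cite{AK}, any finite set of closed points of $X'_v$ lies on a smooth proper geometrically irreducible curve. Apply this to lifts of the points of $z$ and of $P\otimes_kk_v$, together with two points in distinct fibres. We obtain $\iota:Z\to X_v$ with $\varphi=f\iota$ finite. For every $r$, we have $z+rP=\iota_*\zeta$ for a divisor $\zeta$ on $Z$ whose support avoids the reduced divisor $B=\varphi^{-1}(M_v)_{\mathrm{red}}$.

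Take $r$ so large that $\deg\zeta>2\,\mathrm{genus}(Z)+\deg B$. By the Riemann--Roch theorem, the functions $h\in H^0(Z,\sO(\zeta))$ with $h|_B=1$ form a nonempty affine space. Moreover, let $\Theta$ be an effective divisor of degree $1$ or $2$ on $(Z\setminus B)\otimes\kbar_v$. Then the condition $\zeta+\dv(h)\geq\Theta$ has codimension $\deg\Theta$ in this space. We wish to exclude two kinds of $\Theta$: the ramification points of $\varphi$, which are finite in number, and the divisors $q+q'$ with $\varphi(q)=\varphi(q')$ (possibly $q=q'$), which form a family of dimension $1$. A general $h$ avoids both. For such an $h$, defined over $k_v$, the divisor $\zeta_1=\zeta+\dv(h)$ is effective, $\varphi$ is \'etale along it, and $\varphi_*\zeta_1$ is reduced. Put $h_v=Nh$. By \eqref{eq:norm}, we have $h_v|_M=1$ and $D_v=\varphi_*\zeta_1$.

With $d=\deg\zeta$, the map $\Sym^dZ\to\Sym^dC_v$ is \'etale at $\zeta_1$. A divisor close to $D_v$ is therefore reduced and equal to $\varphi_*\zeta_2$, with $\zeta_2$ effective and close to $\zeta_1$. The class of $\zeta_2-\zeta_1$ is close to $0$ in $J_Z(k_v)$, so it lies in $n\Pic^0(Z)$ by Lemma~\ref{lem:pic}. Take $z'=\iota_*\zeta_2$.
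\end{proof}

\begin{lem}\label{lem:LW}
There are a finite set $S_0\subset\Omega$, containing the infinite places, and a smooth projective model $\sC$ of $C$ over $\sO_{S_0}$ with the following property. Let $\sM\subset\sC$ be the closure of $M$, let $v\notin S_0$, and let $F/k_v$ be a finite extension. A point of $C(F)$ lifts to $X(F)$ if its reduction is not on $\sM$, or if $v$ splits completely in all the fields $k(p_m)$.
\end{lem}

\begin{proof}
For $S_0$ large, the smooth locus of $f$ extends to a smooth morphism $\sW\to\sC$ with geometrically irreducible fibres outside $\sM$. By the Lang--Weil estimates \cite{LW}, we may assume that the closed fibres outside $\sM$ all have a rational point. We may also assume that each $p_m$ extends to a point of $\sW$ with values in the ring of $S_0$-integers of $k(p_m)$. The images of these points in $\sC$ cover $\sM$. Hence, if $v$ splits completely in all the $k(p_m)$, the fibres at the points of $\sM$ above $v$ have a rational point too. Hensel's lemma concludes the proof in both cases.
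\end{proof}

\subsection{Values of functions along \texorpdfstring{$M$}{M}}

Let $H_v\subset E_v^*$ be the group of values $g|_M$, where $g\in k_v(C)^*$ ranges over the functions such that
\[
\dv(g)=f_*u\quad\text{for some }u\in Z_0(X^0_v)\text{ whose class in }\CH'_0(X_v)\text{ is zero.}
\]

\begin{lem}\label{lem:H}
The group $H_v$ contains:
\begin{enumerate}
\item[(i)] the constants $k_v^*$;
\item[(ii)] the subgroup $N_{k_v(p)/k_v(w)}(k_v(p)^*)^\mu$ of the factor $k_v(w)^*$, whenever $w\in M_v$ and $p$ is a smooth closed point of the reduced fibre $f^{-1}(w)_{\mathrm{red}}$, on a component of multiplicity $\mu$;
\item[(iii)] if $v$ is real and $\Sigma$ is a connected component of $C(k_v)$, an element that is negative at the points of $M(k_v)\cap\Sigma$ and positive at the other points of $M(k_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take $u=0$.

For (ii), complete a local equation $t_1$ of the reduced fibre to a regular system of parameters $t_1,\dots,t_d$ of $X_v$ at $p$. Let $\iota:Z\to X_v$ be the normalisation of the closure of the germ $t_2=\dots=t_d=0$. Then $p$ is a point of $Z$, with the same residue field, at which $f\iota$ has ramification index $\mu$. Given $\lambda\in k_v(p)^*$, choose $h\in k_v(Z)^*$ with value $\lambda$ at $p$ and value $1$ at the other points above $M_v$. Apply \eqref{eq:norm}, with $u=\iota_*\dv(h)$.

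For (iii), remove from $C_v$ a non-real closed point outside $M_v$. This leaves an affine curve containing the compact set $C(k_v)$. By the Stone--Weierstrass theorem, it carries a regular function $g$ that is negative on $\Sigma$ and positive on the rest of $C(k_v)$. After adding a small constant, we may assume that $g$ has no zero on $M_v$. Then $\dv(g)$ consists of non-real points of $C^0_v$. Each of these is the image of a non-real point of $X^0_v$, which is a norm from $\kbar_v$.
\end{proof}

Let $I_E$ be the product of the id\`ele groups of the fields $k(m)$, and define $I_L$ likewise. Class field theory identifies the continuous characters of finite order of $I_E/E^*$ with the families $\chi=(\chi_m)\in\bigoplus_{m\in M}H^1(k(m),\Q/\Z)$, through the formula $\chi(a)=\sum_w\inv_w(a_w\cup\chi_w)$. Here $\chi_w$ is the restriction of $\chi_m$ to the completion at $w$.

\begin{lem}\label{lem:vert}
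If $\chi$ vanishes on $H_v$ for every $v$, there is a class $A\in\Br(C^0)$ with residue $\chi_m$ at each $m\in M$ and with $f^*A\in\Br(X)$.
\end{lem}

\begin{proof}
The restriction of $\chi$ to the id\`eles of $k$ corresponds to $\sum_m\Cores_{k(m)/k}\chi_m$. This sum is therefore zero, by Lemma~\ref{lem:H}\,(i). By Lemma~\ref{lem:H}\,(iii), for real $v$, each connected component of $C(k_v)$ contains an even number of points $w\in M(k_v)$ with $\chi_w\neq0$. These two properties imply that $\chi$ is the family of residues of a class $A\in\Br(C^0)$; this is Proposition~\ref{prop:res} below.

Let $Y$ be a component of multiplicity $\mu$ of a fibre $X_m$, with $m\in M$. Let $k'$ be the algebraic closure of $k(m)$ in $k(Y)$. The points of $Y$ at which $(X_m)_{\mathrm{red}}$ is smooth form a smooth geometrically irreducible $k'$-variety, which has points over almost all completions of $k'$. By Lemma~\ref{lem:H}\,(ii), the character $\mu\chi_m\circ N_{k'/k(m)}$ is trivial on these completions. So the restriction of $\mu\chi_m$ to $k'$ is locally trivial almost everywhere, and it is zero by Chebotarev's theorem. The residue of $f^*A$ along $Y$ is the restriction of $\mu\chi_m$ to $k(Y)$ \cite[Proposition~1.1.1]{CTSD}, so it vanishes. By purity \cite[Th\'eor\`eme~6.1]{Gr}, we get $f^*A\in\Br(X)$.
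\end{proof}

The next proposition is the only point in the proof of Theorem~\ref{th:P} where the Brauer--Manin condition is used.

\begin{prop}\label{prop:one}
Let $S\subset\Omega$ be finite and let $(y,z_\A)$ be as in $(P_S)$. There are a divisor on $C^0$ representing $y$, still written $y$, cycles $z_v\in Z_0(X^0_v)$ and functions $g_v\in k_v(C)^*$ such that
\[
f_*z_v=y+\dv(g_v)\quad\text{and}\quad g_v|_M=1\qquad\text{for all }v\in\Omega,
\]
and such that $z_v$ represents the $v$-component of $z_\A$ for all $v\in S$.
\end{prop}

\begin{proof}
Represent $y$ by a divisor on $C^0$, and $z_\A$ by cycles $z_v$ on $X^0_v$. For infinite $v$, divisors on $C^0\otimes\kbar_v$ lift to $X^0\otimes\kbar_v$. After changing $z_v$ by a norm at these places, we therefore have $f_*z_v=y+\dv(g_v)$ for all $v$, with $g_v$ invertible along $M_v$.

Put $H=I_E\cap\prod_vH_v$. Lemma~\ref{lem:H}\,(ii), applied to the points of $p_m\otimes_kk_v$, shows that $H$ contains $N_{L/E}(I_L)$. By class field theory, $E^*H$ is thus open of finite index in $I_E$. For each of the finitely many characters $\chi$ of $I_E/E^*H$, choose a class $A_\chi$ as in Lemma~\ref{lem:vert}. For almost all $v$, the classes $f^*A_\chi\in\Br(X)$ pair trivially with every zero-cycle on $X_v$, by good reduction. For almost all $v$, the divisor $y$ lifts to a cycle on $X^0_v$, by Lemma~\ref{lem:LW}. At the places outside $S$ where both statements hold, replace $z_v$ with such a lift and $g_v$ with $1$. The family $(z_v)$ remains orthogonal to the $f^*A_\chi$, and $a=(g_v|_M)_v$ is now an id\`ele.

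On a proper curve, the corestrictions of the residues of a Galois cohomology class of the function field add up to zero \cite[Proposition~2.2 and Remark~2.5]{Ro}. Applied to the class $(g_v)\cup A_\chi$ of degree $3$ over $k_v(C)$, this reads
\[
\langle A_\chi,\dv(g_v)\rangle=\pm\sum_{w\in M_v}\Cores_{k_v(w)/k_v}\bigl(g_v(w)\cup\chi_w\bigr),
\]
with a sign that depends only on conventions. By global reciprocity for $\langle A_\chi,y\rangle\in\Br(k)$, we get
\[
0=\sum_v\inv_v\langle f^*A_\chi,z_v\rangle=\sum_v\inv_v\langle A_\chi,y\rangle+\sum_v\inv_v\langle A_\chi,\dv(g_v)\rangle=\pm\chi(a).
\]
As this holds for every $\chi$, the id\`ele $a$ lies in $E^*H$.

Every element of $E^*$ is the value along $M$ of a function in $k(C)^*$. So there are $b\in k(C)^*$ and $b_v\in k_v(C)^*$ with $g_v|_M=(bb_v)|_M$ for all $v$, where $\dv(b_v)=f_*u_v$ for a cycle $u_v\in Z_0(X_v^0)$ that is trivial in $\CH'_0(X_v)$. Replace $y$, $z_v$ and $g_v$ with $y+\dv(b)$, $z_v-u_v$ and $g_v/(bb_v)$.
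\end{proof}

\subsection{Proof of Theorem~\ref{th:P}}

Let $S$, $n$ and $(y,z_\A)$ be as in $(P_S)$. Choose $y$, $z_v$ and $g_v$ as in Proposition~\ref{prop:one}, and fix a closed point $P\in X^0$. Take $S_0$, $\sC$ and $\sM$ from Lemma~\ref{lem:LW}. Choose a finite set $T\supset S\cup S_0$ such that, over $\sO_T$, the closure of $\mathrm{Supp}(y)\cup\{f(P)\}$ does not meet $\sM$. From now on we regard $\sC$ and $\sM$ as $\sO_T$-schemes. Fix a place $v_0\notin T$ that splits completely in all the $k(p_m)$.

We can now choose the degree. Take $r$ so large that Lemma~\ref{lem:eff} applies to $z_v$ for every $v\in T$, giving $h_v$ and $D_v$, and that $y'=y+rf_*P$ has degree greater than $2\,\mathrm{genus}(C)-2+\deg M$.

The closure of $y'$ defines a line bundle $\sL$ on $\sC$, which coincides with $\sO_\sC$ near $\sM$. The group $H^1(\sC,\sL(-\sM))$ vanishes, because the corresponding group vanishes on every fibre by the Riemann--Roch theorem. Hence some $g_0\in H^0(\sC,\sL)$ is equal to $1$ on $\sM$. Put
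\[
\Lambda=H^0(\sC,\sL(-\sM)),\qquad V=\Lambda\otimes_{\sO_T}k=H^0(C,\sO(y'-M)).
\]
For $v\in T$, we have $y'+\dv(g_vh_v)=D_v\geq0$ and $(g_vh_v)|_M=1$, so $g_vh_v\in g_0+V\otimes_kk_v$. By strong approximation for $V$ away from $v_0$, there is $g\in g_0+V$ such that
\begin{itemize}
\item $g$ is as close as we wish to $g_vh_v$ for $v\in T$;
\item $g\in g_0+\Lambda\otimes_{\sO_T}\sO_v$ for $v\notin T\cup\{v_0\}$.
\end{itemize}
The divisor $D=y'+\dv(g)$ is effective and supported on $C^0$. It is close to $D_v$ for $v\in T$, so it is reduced. Let $c$ be a point of $D$, and let $w$ be a place of $k(c)$ above a place $v$ of $k$. We claim that $X_c$ has a $k(c)_w$-point $x_{c,w}$.

If $v\in T$, Lemma~\ref{lem:eff} gives an effective cycle $z'_v$ with $f_*z'_v=D\otimes_kk_v$. As $D$ is reduced, $z'_v$ has exactly one point above each point of $D\otimes_kk_v$, with the same residue field. We take these points as the $x_{c,w}$, so that
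\begin{equation}\label{eq:approx}
\sum_{c\in D}\sum_{w\mid v}x_{c,w}=z_v+rP\qquad\text{in }\CH_0(X_v)/n\quad(v\in T).
\end{equation}
If $v\notin T\cup\{v_0\}$, then $g$ is a section of $\sL$ over $\sC\otimes\sO_v$ that equals $1$ on $\sM\otimes\sO_v$. Its zero locus is closed, contains $D\otimes_kk_v$ and avoids $\sM\otimes\sO_v$. So the reduction of $c$ at $w$ is not on $\sM$, and Lemma~\ref{lem:LW} applies. If $v=v_0$, the second case of that lemma applies. This proves the claim.

Each of the smooth proper fibres $X_c$, for $c\in D$, thus has an adelic point $(x_{c,w})_w$. Under (b), it has a zero-cycle $z_c$ of degree $1$ over $k(c)$. The cycle
\[
z=\sum_{c\in D}z_c-rP
\]
satisfies $f_*z=D-rf_*P=y+\dv(g)$. This proves $(P_\varnothing)$.

Under (b$'$), let $Q_c$ be a closed point of $X_c$, of degree $\delta_c$ over $k(c)$. There is $z_c\in\CH_0(X_c)$ congruent to $x_{c,w}$ modulo $n\delta_c$ at all the places $w$ above $T$. Its degree is congruent to $1$ modulo $n\delta_c$. Adding a multiple of $nQ_c$ makes this degree equal to $1$ and preserves the congruences modulo $n$. Define $z$ by the same formula. Then $f_*z=y$ in $\Pic(C)$, and \eqref{eq:approx} gives $z=z_v$ in $\CH_0(X_v)/n$ for all $v\in T$. This proves $(P_S)$.\qed

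\section{Real places: residues of Brauer classes on a curve}\label{sec:real}

It remains to prove the statement used in Lemma~\ref{lem:vert}, which concerns only the curve $C$. For totally imaginary $k$, the argument is essentially that of \cite[Lemme~4.10]{W}. The parity condition at the real places goes back to Witt \cite{Witt}.

\begin{prop}\label{prop:res}
Let $\chi\in\bigoplus_{m\in M}H^1(k(m),\Q/\Z)$ satisfy $\sum_m\Cores_{k(m)/k}\chi_m=0$. Suppose that for every real place $v$, each connected component of $C(k_v)$ contains an even number of points $w\in M(k_v)$ with $\chi_w\neq0$. Then $\chi$ is the family of residues of a class in $\Br(C^0)$.
\end{prop}

\begin{proof}
Consider the exact sequence of Galois modules
\[
0\to\kbar^*\to\kbar(C)^*\to\Div(\Cbar)\to\Pic(\Cbar)\to0 .
\]
We have $H^3(k,\kbar^*)=0$ by class field theory, and $H^2(k,\kbar(C)^*)=\Br(k(C))$ by Tsen's theorem. With Shapiro's lemma, this gives an exact sequence
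\[
\Br(k(C))\longrightarrow H^2(k,\Div(\Cbar))=\bigoplus_{c\in C}H^1(k(c),\Q/\Z)\longrightarrow H^2(k,\Pic(\Cbar)),
\]
whose first arrow is the residue map, up to sign. A class with no residue on $C^0$ belongs to $\Br(C^0)$. It therefore suffices to show that the image $\theta\in H^2(k,\Pic(\Cbar))$ of $\chi$ is zero.

Let $J$ be the Jacobian of $C$. Since $H^1(-,\Z)=0$, the group $H^2(k,J)$ is the kernel of $\deg:H^2(k,\Pic(\Cbar))\to H^2(k,\Z)$, and likewise over each $k_v$. Now $\deg\theta=\sum_m\Cores_{k(m)/k}\chi_m=0$, so $\theta\in H^2(k,J)$. By Theorem~\ref{th:tate}, we only need to check that $\theta$ vanishes at each real place~$v$.

Over $k_v=\mathbf R$, the $H^2$ of a Galois module is its group of invariants modulo norms. The image of $\chi$ in $H^2(k_v,\Div(C\otimes\kbar_v))=\bigoplus_{w\in C(k_v)}\Z/2$ is represented by the sum of the real points $w$ with $\chi_w\neq0$. Twice a real point is a norm. By hypothesis, this sum is therefore congruent modulo norms to a sum of differences $w-w'$ of points in the same component of $C(k_v)$. The class of such a difference lies in the identity component of the Lie group $J(k_v)$, which is divisible. So it equals $2x$ for some $x\in J(k_v)$, and it is a norm. Hence $\theta$ vanishes at $v$.
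\end{proof}

\end{document}
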